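\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gri}{\mathcal{O}}
\newcommand{\SL}{\mathsf{SL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Natural boundaries in every Lie type]{Natural boundaries for representation zeta functions of squarefree level in every Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a simply connected, absolutely almost simple group over a global field, with Coxeter number $h$. We prove that the Dirichlet series counting the irreducible representations of $\prod_v\G(\F_v)$ continues meromorphically to $\Re s>2/h$, and that $\Re s=2/h$ is its natural boundary. The result is unconditional and holds for all root systems, forms and characteristics. We also show that the full representation zeta function of $\SL_2(\Z[1/N])$ has infinite order in every half plane extending beyond its abscissa of convergence.
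\end{abstract}

\maketitle

\section{Introduction}

\subsection{Euler products and their natural boundaries}
Estermann \cite{Es} and Dahlquist \cite{Da} determined how far an Euler product in the single variable $p^{-s}$ can be continued. For products $\prod_pW(p,p^{-s})$ with a polynomial $W$ there is a substantial theory, due to du Sautoy and Woodward \cite[Ch.~5]{dSW} and to Bhowmik and Schlage-Puchta \cite{BSP}. One continues the product by extracting translates of the Riemann zeta function, and then looks for zeros of the Euler factors that accumulate on a vertical line. The delicate point is that the extracted zeta functions may cancel these zeros.

Products that count representations raise two further difficulties. Their factors involve terms such as $(p^2+p+1)^{-s}$, so they are not polynomials in $p$ and $p^{-s}$. Moreover, outside small rank there are no manageable closed formulae for them.

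\subsection{Representations of squarefree level}
For a group $H$ let $r_n(H)$ be the number of its irreducible complex representations of dimension $n$, taken to be continuous if $H$ is profinite. Put $\zeta_H(s)=\sum_nr_n(H)n^{-s}$.

Let $k$ be a global field and $\G$ a connected, simply connected, absolutely almost simple $k$-group. Let $\Phi$ be its absolute root system. Write $r$ for the rank, $\kappa$ for the number of positive roots and $h=2\kappa/r$ for the Coxeter number. Fix a non-empty finite set $S$ of places, containing the Archimedean ones, and a reductive model of $\G$ over $\Gri_S$. For $v\notin S$ let $\F_v$ be the residue field and $q=q_v$ its cardinality. Our object is
\[
Z(s)=\prod_{v\notin S}\zeta_{\G(\F_v)}(s)=\sum_{n\ge1}a_nn^{-s},
\]
the representation zeta function of $\prod_{v\notin S}\G(\F_v)$. If $\Gamma=\G(\Gri_S)$ is infinite, then by strong approximation $a_n$ counts the irreducible $n$-dimensional representations of $\Gamma$ that factor through a congruence quotient of squarefree level.

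Liebeck and Shalev \cite{LiS} proved that $\zeta_{\G(\F_v)}(s)\to1$ for $s>2/h$. Avni, Klopsch, Onn and Voll \cite{AKOV1} studied the abscissa of convergence of $Z$ on the way to their invariance theorem for $\zeta_\Gamma$. More general products of quasisimple groups are treated in \cite{KPS}. These works concern the region of convergence.

Continuation up to a natural boundary was taken up by Blomer and Voll \cite{BV}, starting from the explicit formulae of \cite{AKOV2} in types $\mathsf A_1$ and $\mathsf A_2$. In type $\mathsf A_2$ they report a natural boundary for $\zeta_\Gamma$ at $\Re s=5/8$, and they remark at the end of their \S2 that $Z$ continues only to $\Re s>2/3$. We use none of the formulae for type $\mathsf A_2$.

\subsection{Groups of arbitrary type}
For $r\ge2$ let $\mathcal L$ be the following list of pairs $(d,e)$.
\begin{equation}\label{list}
\begin{array}{ll}
(r-1,\kappa-1) & \text{once for each root length in }\Phi,\\
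(1,r) & \text{if }\Phi=\mathsf A_r,\ r\ge3,\\
(1,2r-1) & \text{if }\Phi=\mathsf B_r\text{ or }\mathsf C_r,\ r\ge3,\\
(2,7) & \text{if }\Phi=\mathsf A_4.
\end{array}
\end{equation}
Let $\zeta_k^S$ be the zeta function of $k$ with the factors at $S$ removed.

\begin{theorem}\label{thm1}
For every global field $k$ and every $\G$ as above, $Z$ continues meromorphically to $\Re s>2/h$. It does not continue meromorphically to a neighbourhood of any point of the line $\Re s=2/h$.

If $h\ge4$, that is, if $\Phi\ne\mathsf A_1,\mathsf A_2$, then
\begin{equation}\label{explicit}
Z(s)=H(s)\,\frac{\zeta_k^S(\kappa s-r)}{\zeta_k^S(2\kappa s-2r)}
\prod_{(d,e)\in\mathcal L}\prod_{j\ge0}\zeta_k^S\big((e+j\kappa)s-d-jr\big)^{(-1)^j},
\end{equation}
where $H$ is an Euler product that converges absolutely in $\Re s>2/h$.
\end{theorem}

\begin{rem}\
\begin{enumerate}
\item The boundary depends only on $\Phi$. It is the abscissa of convergence of the Witten zeta function of $\G(\C)$, computed by Larsen and Lubotzky \cite{LL}. For instance, it is $2/n$ for $\SL_n$, it is $1/n$ for $\mathsf{Sp}_{2n}$, and it is $1/15$ for $\mathsf E_8$.
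\item The theorem concerns squarefree level only. We do not determine the natural boundary of the full series $\zeta_\Gamma$. In large rank the representations of higher level dominate, by the uniform lower bound for local abscissae in \cite{LL}.
\end{enumerate}
\end{rem}

The proof has two ingredients. First, on the line $\Re s=2/h$ each Euler factor is, up to $O(1/q)$, a sum of at most five monomials. This follows from Lusztig's Jordan decomposition and an inequality for root subsystems. Second, we count zeros and poles near the boundary with their signs and with a smooth weight. Each zero of $\zeta_k$ reappears in infinitely many extracted factors, with oscillating exponents, so the extracted factors contribute a bounded amount in total. The zeros of the Euler factors all count positively. This replaces the comparison of the numbers of local and global zeros made in \cite{BV}. It needs no information on the real parts of the zeros of $\zeta_k$, and it treats number fields and function fields alike.

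The continuation gives the following count.

\begin{theorem}\label{thm2}
Let $k$ be a number field and $r\ge2$. There are polynomials $P,Q$ such that for every $\epsilon>0$
\[
\sum_{n\ge1}a_ne^{-n/x}=x^{\frac{r+1}{\kappa}}P(\log x)+x^{\beta}Q(\log x)+O_\epsilon\big(x^{\frac{2r+1}{2\kappa}+\epsilon}\big).
\]
The polynomial $P$ is non-zero, of degree $1$ in type $\mathsf A$ and of degree $0$ otherwise. We have $\beta=2/(2r-1)$ in types $\mathsf B_r,\mathsf C_r$ and $\beta=3/5$ in type $\mathsf A_3$, while $Q=0$ in all other types. The degree of $Q$ is at most $1$ in type $\mathsf B_2$ and at most $0$ otherwise.
\end{theorem}

\subsection{The full zeta function in type $\mathsf A_1$}
Blomer and Voll compare the sharp cut-off count of representations with the distribution of Euler's function, and they suspect that polynomial growth on vertical lines may fail in type $\mathsf A_2$. A recent theorem on smooth shifted primes \cite{OA} settles the corresponding questions in type $\mathsf A_1$ over $\mathbb Q$. Let $N\ge2$ and $\Gamma=\SL_2(\Z[1/N])$. The abscissa of convergence of $\zeta_\Gamma$ is $2$; see \cite[\S10]{LL}.

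\begin{theorem}\label{thm3}
For every $\epsilon>0$ there are infinitely many $n$ with $r_n(\Gamma)>n^{2-\epsilon}$. Consequently, for no $\delta>0$ is there an estimate $\sum_{n\le x}r_n(\Gamma)=cx^2+O(x^{2-\delta})$. Nor is $(s-2)\zeta_\Gamma(s)$ holomorphic and polynomially bounded in $\Re s\ge2-\delta$.
\end{theorem}

Theorems \ref{thm1} and \ref{thm2} do not depend on \cite{OA}.

\section{Proof of Theorem \ref{thm1} in rank at least two}\label{sec2}

In this section $r\ge2$; rank one is treated in Section \ref{sec4}. We write
\[
z=s-\frac2h,\qquad \sigma=\Re z,\qquad X=q^{-1/h},\qquad Y=q^{-z},
\]
and we regard $Z$ and $H$ as functions of $s$ or of $z$, as convenient.

\subsection{Preliminaries on root systems}
A \emph{subsystem} is a subset $\Psi\subset\Phi$ that is stable under its own reflections. It is \emph{parabolic} if $\Psi=\Phi\cap\R\Psi$. Suppose that its irreducible components have ranks $r_i$ and Coxeter numbers $h_i$. Then $h_i\le h$, and we put
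\begin{equation}\label{theta}
\theta(\Psi)=\rk\Psi-\frac{|\Psi|}{h}=\sum_ir_i\Big(1-\frac{h_i}{h}\Big),\qquad
d(\Psi)=r-\rk\Psi,\qquad e(\Psi)=\kappa-\frac{|\Psi|}2.
\end{equation}
With this notation $q^{d(\Psi)-e(\Psi)s}=q^{-\theta(\Psi)}Y^{e(\Psi)}$.

\begin{lemma}\label{roots}
Every subsystem with $\theta(\Psi)<1$ is parabolic. Apart from $\emptyset$ and $\Phi$, the conjugacy classes of such subsystems correspond to the entries of \eqref{list} under $\Psi\mapsto(d(\Psi),e(\Psi))$. Each class is stable under the automorphisms of $\Phi$. We have $\theta=1-2/h$ in the first three rows of \eqref{list} and $\theta=1-1/h$ in the last.
\end{lemma}

\begin{proof}
We first show that a proper subsystem of an irreducible root system $\Lambda$ with Coxeter number $h'$ omits at least $h'$ roots. Let $c=s_1\cdots s_l$ be a Coxeter element of $\Lambda$ and put $\gamma_i=s_l\cdots s_{i+1}\alpha_i$. The $\gamma_i$ represent the orbits of $c$ on $\Lambda$, and each orbit has $h'$ elements \cite[VI.1.11, Prop.~33]{Bo}. If fewer than $h'$ roots are omitted, then for some $m$ the subsystem contains $c^m\gamma_1,\dots,c^m\gamma_l$. The reflections in these roots generate the Weyl group of $\Lambda$. The subsystem is therefore stable under $c$, and so equals $\Lambda$.

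Now let $\Lambda_j$ be the components of $\Phi\cap\R\Psi$, with Coxeter numbers $h'_j\le h$. If $\Psi$ is not parabolic, then
\[
\theta(\Psi)=\sum_j\Big(\rk\Lambda_j-\frac{|\Psi\cap\Lambda_j|}{h}\Big)\ge\sum_j\frac{|\Lambda_j\setminus\Psi|}{h'_j}\ge1.
\]

Next let $\Psi\neq\Phi$ be parabolic and irreducible, of rank $j$ and with Coxeter number $h'$. If $j=1$, then $\theta=1-2/h$, and there is one class for each root length. If $j\ge2$, then $\theta<1$ means $h<jh'/(j-1)$. We go through the types of $\Psi$.
\begin{itemize}
\item For $\mathsf A_j$ the condition is $h<j+2+2/(j-1)$. It leaves $\mathsf A_{r-1}\subset\mathsf A_r$ and $\mathsf A_2\subset\mathsf A_4$.
\item For $\mathsf B_j$ and $\mathsf C_j$ it is $h<2j+2+2/(j-1)$. It leaves $\mathsf B_{r-1}\subset\mathsf B_r$ and $\mathsf C_{r-1}\subset\mathsf C_r$.
\item For $\mathsf D_j$ with $j\ge4$, for $\mathsf E_6$ and for $\mathsf E_7$ it is $h<2j$, $h<72/5$ and $h<21$, respectively. None of these can hold.
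\end{itemize}
The stated values of $\theta$ follow from \eqref{theta}. In particular, every proper irreducible parabolic subsystem has $\theta\ge1-2/h$. A reducible parabolic subsystem requires $r\ge3$, hence $h\ge4$, so it has $\theta\ge2(1-2/h)\ge1$. Finally, each class found is determined by its type and root lengths, and is therefore stable under automorphisms.
\end{proof}

\subsection{The Euler factors}
Define the polynomial
\[
W(X,Y)=1+Y^\kappa+\sum_{(d,e)\in\mathcal L}X^{2e-hd}Y^e.
\]
By Lemma \ref{roots}, the exponent $2e-hd=h\theta$ equals $h-2$, except in the last row of \eqref{list}, where it equals $h-1$.

\begin{lemma}\label{local}
Fix $C>0$. For $-1/\log q\le\sigma\le C$ we have
\begin{align}
\zeta_{\G(\F_v)}(s)&=W(X,Y)+O\big((1+|s|)q^{-1-\sigma}\big),\label{loc1}\\
\zeta_{\G(\F_v)}(s)&=1+O(q^{-\sigma}).\label{loc2}
\end{align}
The implied constants depend only on $\Phi$ and $C$.
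\end{lemma}

\begin{proof}
We may assume that $q$ is large. Let $p$ be the residue characteristic and $G^*$ the dual group over $\F_q$, which is adjoint. Duality preserves $r$, $\kappa$, $h$ and $\mathcal L$, so we also write $\Phi$ for the root system of $G^*$.

We use Lusztig's Jordan decomposition \cite{Lu}, \cite[13.23, 13.24]{DM}. The irreducible characters $\chi$ of $\G(\F_q)$ correspond to pairs $(t,\psi)$. Here $t$ runs over the semisimple classes of $G^*(\F_q)$, and $\psi$ runs over the unipotent characters of $C_t(\F_q)$, where $C_t$ is the centralizer of $t$. Moreover
\[
\chi(1)=[G^*(\F_q):C_t(\F_q)]_{p'}\,\psi(1).
\]
The number of $\psi$ and the index $[C_t:C_t^\circ]$ are bounded in terms of $\Phi$. Let $\Psi$ be the root system of $C_t^\circ$. By the order formula for reductive groups, $\chi(1)\asymp q^{e(\Psi)}\psi(1)$. If $C_t$ is connected and $\psi=1$, then more precisely
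\begin{equation}\label{degree}
\chi(1)=q^{e(\Psi)}\big(1+O(1/q)\big).
\end{equation}

Let $T$ be a maximal torus of $G^*$ stable under the Frobenius map $F$, and let $\mathcal W$ be its Weyl group. The $F$-stable geometric semisimple classes correspond to the $F$-stable $\mathcal W$-orbits in $T$. Each contains boundedly many rational classes, and exactly one if the centralizer is connected.

Consider the $t\in T$ with a given root system $\Psi$, a given stabilizer $A\subset\mathcal W$, and $wF(t)=t$ for a given $w\in\mathcal W$. They are rational points, for $wF$, of the diagonalizable group $T^A$, which has boundedly many components. Hence there are $O(q^{d'})$ of them, where $d'=\dim T^A$. Since $A$ contains the Weyl group $\mathcal W(\Psi)$, we have $d'\le d(\Psi)$. The associated characters with $\psi(1)\gg q^b$ therefore contribute
\begin{equation}\label{contribution}
\ll q^{-\theta(\Psi)-(d(\Psi)-d')-2b/h}\,q^{-(e(\Psi)+b)\sigma}.
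\end{equation}
For negative $\sigma$ we have used that $\chi(1)^{-\sigma}$ is bounded.

Suppose that $\psi$ is non-trivial on $C_t^\circ(\F_q)$. Then $\psi(1)$ is at least the degree of a non-trivial character of a quasisimple group whose root system is a component $\Psi_i$ of $\Psi$. The Landazuri--Seitz bounds \cite{LaS} give $\psi(1)\gg q^{h_i/2}$. We may thus take $b=h_i/2\ge1$, and
\[
\theta(\Psi)+\frac{2b}{h}\ge r_i\Big(1-\frac{h_i}h\Big)+\frac{h_i}h\ge1.
\]
These characters contribute $O(q^{-1-\sigma})$.

For the remaining $\psi$ take $b=0$. The case $\Psi=\Phi$ means $t=1$ and gives the trivial character. In all other cases $e(\Psi)\ge1$, so \eqref{contribution} proves \eqref{loc2}. It also gives $O(q^{-1-\sigma})$ unless $\theta(\Psi)<1$ and $d'=d(\Psi)$.

Assume that both of these conditions hold. Then $\Psi$ is parabolic by Lemma \ref{roots}. The group $A$ fixes $\Psi^\perp$ pointwise, so $A=\mathcal W(\Psi)$ and $C_t$ is connected. Since $G^*$ is adjoint, $T_\Psi=\bigcap_{\alpha\in\Psi}\ker\alpha$ is a torus of dimension $d=d(\Psi)$. Let $T'_\Psi$ be the set of its points with stabilizer $\mathcal W(\Psi)$. The class of $\Psi$ is $F$-stable, so after twisting $F$ by an element of $\mathcal W$ we may assume $F\Psi=\Psi$. The group $M=N_{\mathcal W}(\Psi)/\mathcal W(\Psi)$ acts freely on $T'_\Psi$, and the number of its $F$-stable orbits is
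\[
\frac1{|M|}\sum_{w\in M}\big|(T'_\Psi)^{wF}\big|=q^{d}+O(q^{d-1}).
\]
Here the points with a larger stabilizer were bounded as above. By \eqref{degree}, the class of $\Psi$ contributes
\[
q^{-\theta(\Psi)}Y^{e(\Psi)}\big(1+O((1+|s|)/q)\big).
\]
The empty subsystem gives $Y^\kappa$, and the other classes give the terms indexed by $\mathcal L$. This proves \eqref{loc1}.
\end{proof}

\subsection{The meromorphic continuation}\label{cont}
We use the customary cyclotomic expansion; cf.\ \cite[Ch.~5]{dSW}. There are unique integers $c(a,e)$ such that
\[
W(X,Y)=\prod_{a\ge0}\prod_{e\ge1}(1-X^aY^e)^{-c(a,e)}\qquad\text{in }\Z[[X,Y]].
\]
For $a=0$ the only non-zero ones are $c(0,\kappa)=1$ and $c(0,2\kappa)=-1$.

For $a\ge1$ let $\ell_a(Y)$ be the coefficient of $X^a$ in $\log W$. It is a polynomial divided by a power of $1+Y^\kappa$. M\"obius inversion gives
\begin{equation}\label{moebius}
\sum_{e\ge1}c(a,e)Y^e=\sum_{m\mid a}\frac{\mu(m)}m\,\ell_{a/m}(Y^m).
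\end{equation}
All poles of this rational function are roots of unity, and $Y=1$ is not among them. Hence for fixed $a\ge1$ and all large $e$,
\begin{equation}\label{oscillate}
c(a,e)=\sum_{\omega\ne1}P_{a,\omega}(e)\,\omega^e,
\end{equation}
where $\omega$ runs over finitely many roots of unity and the $P_{a,\omega}$ are polynomials.

In particular,
\[
E(X,Y)=\prod_{0\le a<h}\prod_{e\ge1}(1-X^aY^e)^{c(a,e)}
\]
is holomorphic and non-zero for $|X|,|Y|<1$. The power series $WE-1$ is divisible by $X^hY$. By \eqref{loc1},
\[
\zeta_{\G(\F_v)}(s)\,E(X,Y)=1+O(q^{-1-\sigma})
\]
locally uniformly in $\sigma>0$. The product $H$ of these factors over $v\notin S$ is therefore absolutely convergent and holomorphic in $\sigma>0$. It vanishes at every zero of an Euler factor of $Z$ in this half plane. For large $\sigma$ we have
\begin{equation}\label{factor}
Z=H\cdot\prod_{0\le a<h}\prod_{e\ge1}\zeta_k^S\Big(\frac ah+ez\Big)^{c(a,e)}.
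\end{equation}
Since $\zeta^S_k(w)=1+O(2^{-\Re w})$ for $\Re w\ge2$, the double product is meromorphic in $\sigma>0$. This is the required continuation.

If $h\ge4$, then $2(h-2)\ge h$. For $1\le a<h$ the right side of \eqref{moebius} is then just the coefficient of $X^a$ in $W/(1+Y^\kappa)$. Thus \eqref{factor} becomes \eqref{explicit}.

\subsection{Zeros of the Euler factors}

\begin{lemma}\label{zeros}
Let $t_0\in\R$. For every place $v$ of sufficiently large norm, the factor $\zeta_{\G(\F_v)}$ vanishes at a point $z_v$ with $\Re z_v>0$ and $z_v-it_0\ll1/\log q$.
\end{lemma}

\begin{proof}
Let $B(Y)=\sum_eb_eY^e$ be the coefficient of $X^{h-2}$ in $W$. By \eqref{list}, only exponents $2\le e\le\kappa-1$ occur, and $b_{\kappa-1}>0$. Summing over the solutions of $\omega^\kappa=-1$, we find
\[
\sum_\omega\Re B(\omega)=0,\qquad\sum_\omega\omega\,\Re B(\omega)=-\tfrac12\kappa\,b_{\kappa-1}\ne0.
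\]
So some solution $\omega$ has $\Re B(\omega)<0$. Choose $w_v\in i\R$ with $e^{-w_v}=\omega$ and $|w_v-it_0\log q|\le\pi$, and substitute
\[
z=\frac{w_v+X^{h-2}\xi}{\log q}.
\]
For $\xi$ in a fixed disc, \eqref{loc1} gives
\[
X^{2-h}\zeta_{\G(\F_v)}(s)=\kappa\xi+B(\omega)+O(X).
\]
By Rouch\'e's theorem the left side has a zero $\xi=-B(\omega)/\kappa+O(X)$. Its real part is positive for large $q$.
\end{proof}

\subsection{The natural boundary}
Suppose that $Z$ continues meromorphically to a neighbourhood of $z=it_0$. The set of such $t_0$ is open, so we may assume $t_0\ne0$. Choose $\delta_0>0$ and a compact interval $I\not\ni0$ around $t_0$ such that $Z$ is meromorphic near the rectangle $\mathcal R=[0,2\delta_0]+iI$.

Fix a smooth function $\phi\ge0$, supported in $I$ and equal to $1$ near $t_0$. Fix also a smooth non-decreasing function $\eta$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $0<\delta<\delta_0/2$ put
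\[
\phi_\delta(z)=\phi(\Im z)\big(\eta(\Re z/\delta)-\eta(\Re z/\delta_0)\big)\ge0.
\]
For a non-zero meromorphic function $f$ on $\sigma>0$ let
\[
\mathcal N_\delta(f)=\sum_z\ord_z(f)\,\phi_\delta(z).
\]
The function $Z$ has finitely many zeros and poles in $\mathcal R$, so $\mathcal N_\delta(Z)=O(1)$ as $\delta\to0$. The same holds for the two factors of \eqref{factor} with $a=0$.

Now fix $1\le a<h$. The corresponding factors of \eqref{factor} contribute
\begin{equation}\label{signed}
\sum_\rho\ord_\rho(\zeta^S_k)\sum_{e\ge1}c(a,e)\,g_\rho(e),\qquad g_\rho(y)=\phi_\delta\Big(\frac{\rho-a/h}{y}\Big).
\end{equation}
Here $\rho$ runs over the zeros and poles of $\zeta_k^S$ with $a/h<\Re\rho\le1$, and for each $\delta$ only finitely many terms are non-zero.

Put $\gamma=|\Im\rho|$. Since $0\notin I$, the function $g_\rho$ is supported on $y\asymp\gamma$. It is built from dilates of the fixed functions $\phi(1/y)$ and $\eta(1/y)$. Hence $(y\frac{d}{dy})^mg_\rho\ll_m1$, and so
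\[
g_\rho^{(m)}\ll_m\gamma^{-m}\qquad\text{uniformly in $\rho$ and $\delta$}.
\]
For large $\gamma$ we may insert \eqref{oscillate} into \eqref{signed}. As $\omega\ne1$, summation by parts, applied $m$ times, gives
\[
\sum_eP_{a,\omega}(e)\,\omega^eg_\rho(e)\ll_m\gamma^{\deg P_{a,\omega}+1-m}.
\]
For bounded $\gamma$ the sum over $e$ has boundedly many bounded terms. Thus the inner sum in \eqref{signed} is $O((1+\gamma)^{-2})$ in all cases. Counted with multiplicity, there are $O(T\log T)$ points $\rho$ with $\gamma\le T$, both for number fields and for function fields. Therefore \eqref{signed} is bounded independently of $\delta$.

It follows from \eqref{factor} that $\mathcal N_\delta(H)=O(1)$. But $H$ is holomorphic in $\sigma>0$, so every term of $\mathcal N_\delta(H)$ is non-negative. By Lemma \ref{zeros}, $H$ has infinitely many zeros in $\sigma>0$ converging to $it_0$. Hence $\mathcal N_\delta(H)\to\infty$ as $\delta\to0$. This contradiction proves Theorem \ref{thm1} for $r\ge2$.

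\section{Proof of Theorem \ref{thm2}}

Let $1/(2\kappa)+\epsilon\le\sigma\le C$. Consider the factors of \eqref{explicit} other than $\zeta_k^S(\kappa s-r)$ and those with $j=0$. Their arguments have real part at least $1+\epsilon$, because $\theta\ge1/2$ when $h\ge4$. In type $\mathsf A_2$ we have $W=1+Y^3+XY^2$. By \eqref{moebius}, the corresponding factors of \eqref{factor} have $(a,e)=(0,6)$, or $a=1$ and $e\ge5$, or $a=2$ and $e\ge4$, so the same conclusion holds. In all cases
\begin{equation}\label{first}
Z(s)=\zeta^S_k(\kappa s-r)\prod_{(d,e)\in\mathcal L}\zeta_k^S(es-d)\cdot H_1(s),
\end{equation}
where the Euler product $H_1$ converges absolutely for $\sigma>1/(2\kappa)$ and is positive on the real axis.

By Lemma \ref{local}, each factor of $H_1$ is both
\[
1+O(q^{-\sigma})\qquad\text{and}\qquad1+O\big(q^{-1-\epsilon}+(1+|s|)q^{-1-\sigma}\big).
\]
We use the first estimate for $q\le|s|$ and the second for $q>|s|$. This gives
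\[
|H_1(s)|\le\exp\big(O_\epsilon(1+|s|^{1-1/(2\kappa)})\big).
\]
As in \cite[\S3]{BV}, the exponential decay of the Gamma function absorbs this growth. We may therefore move the contour in
\[
\sum_na_ne^{-n/x}=\frac1{2\pi i}\int_{(2)}Z(s)\Gamma(s)x^s\,ds
\]
to $\Re s=(2r+1)/(2\kappa)+\epsilon$, for small $\epsilon$.

It remains to list the poles that are crossed. The first factor of \eqref{first} has its pole at $(r+1)/\kappa$, and the others have theirs at $(d+1)/e$. By inspection of \eqref{list}, the inequality $(d+1)/e>(2r+1)/(2\kappa)$ holds exactly in the following cases.
\begin{itemize}
\item $(d,e)=(1,r)$ in type $\mathsf A_r$, $r\ge2$. The pole is at $2/r=(r+1)/\kappa$.
\item $(d,e)=(1,2r-1)$ in types $\mathsf B_r$ and $\mathsf C_r$. This entry occurs twice if $r=2$.
\item $(d,e)=(2,5)$ in type $\mathsf A_3$.
\end{itemize}
In the last two cases the pole lies strictly to the left of $(r+1)/\kappa$. At $s=(r+1)/\kappa$ every zeta function in \eqref{first} has argument at least $1$, so no factor vanishes there. The residues give the stated main terms.

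\section{Groups of type $\mathsf A_1$}\label{sec4}

\subsection{Proof of Theorem \ref{thm1} in rank one}
Here $h=2$ and $z=s-1$. For odd $q$ the character table of $\SL_2(\F_q)$ gives
\[
\zeta_{\SL_2(\F_q)}(s)=1+q^{-s}+\Big(\frac{q-3}2+2^{1+s}\Big)(q+1)^{-s}+\Big(\frac{q-1}2+2^{1+s}\Big)(q-1)^{-s}.
\]
For even $q$ the two coefficients in large brackets are $(q-2)/2$ and $q/2$. Thus the Euler factor equals $1+\lambda_qY$, where for large $q$
\[
\lambda_q=1+c(z)q^{-m}+O(q^{-m-1})
\]
locally uniformly in $z$. Here $m=1$ and $c(z)=2^{3+z}-1$, unless $k$ has characteristic $2$, in which case $m=2$ and $c(z)=(z+1)(z+4)/2$. Therefore
\[
Z=\frac{\zeta_k^S(z)}{\zeta_k^S(2z)}\,H,\qquad H=\prod_{v\notin S}h_v,\qquad h_v=\frac{1+\lambda_qY}{1+Y},
\]
and $H$ converges absolutely for $\sigma>0$. This is the continuation.

Suppose that $H$ is meromorphic near $it_0$. Moving $t_0$ slightly, we may assume $t_0\ne0$ and $\Re c(it_0)\ne0$. By Rouch\'e's theorem, $1+\lambda_qY$ has a zero within $O(1/\log q)$ of $it_0$. If $\Re c(it_0)>0$, then $|\lambda_q|>1$ there, so this zero has $\sigma>0$. The zeros of $H$ then accumulate at $it_0$, which is impossible.

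Now let $\Re c(it_0)<0$. In this case we show that the poles of the $h_v$ obstruct the continuation. Work in a small disc around $it_0$ on which $\Re c\le-c_0<0$, and discard the finitely many factors of small norm. For $\sigma>0$ write
\[
h_v=\frac{1+\lambda_q}2\,(1+\nu g),\qquad \nu=\frac{1-\lambda_q}{1+\lambda_q},\qquad g=\frac{1-Y}{1+Y}.
\]
Then $\Re g>0$ and $\nu/|\nu|=-c/|c|+O(1/q)$. In particular $\Re\nu\gg|\nu|$, so $1+\nu g$ avoids the negative real axis and is bounded away from $0$. Using principal logarithms for the two factors, put $f_v=\Re(-\bar c\log h_v)$. We claim that
\begin{equation}\label{lower}
f_v\ge-C_1q^{-1-\sigma}
\end{equation}
with a constant $C_1$. This is clear if $|Y|\le1/2$, so it suffices to prove $f_v\ge-O(1/q)$. We have
\[
\Re\big(\bar\nu\log(1+\nu g)\big)=|\nu|^2\int_0^1\Re\frac1{g^{-1}+u\nu}\,du\ge0.
\]
If $\nu g$ is bounded, then replacing $\nu/|\nu|$ by $-c/|c|$ costs $O(1/q)$. If $\nu g$ is large, we use instead
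\begin{equation}\label{large}
\Re\big(-\bar c\log(1+\nu g)\big)\ge c_0\log|1+\nu g|-\pi|c|>0.
\end{equation}
This proves \eqref{lower}.

Pass to a smaller disc, centred on the imaginary axis and away from $0$, near which the product of the remaining $h_v$ is holomorphic and non-zero. Then $\sum_vf_v$ is bounded on the right half of this disc. Choose a place of large norm $q_1$ and a point $it_1$ inside the disc with $q_1^{-it_1}=-1$. Let $z=\sigma+it_1$ with $\sigma\to0$. By \eqref{large}, every place of norm $q_1$ satisfies
\begin{equation}\label{pole}
f_v\ge c_0\log(1/\sigma)-O(1).
\end{equation}

If $k$ is a function field, the other places contribute at least $-C_1\log(1/\sigma)-O(1)$ by \eqref{lower}. We can choose $q_1$ so that more than $C_1/c_0$ places have norm $q_1$. Then $\sum_vf_v\to\infty$, a contradiction.

If $k$ is a number field, put $b=c_0/(2C_1)$ and $L=\sigma^{-b}$. By \eqref{lower}, the other places with $\log q\le L$ contribute at least $-\frac12c_0\log(1/\sigma)-O(1)$. For $\log q>L$ we have
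\[
\log h_v=\frac cq\,U(\log q)+O(q^{-2}\sigma^{-2}),\qquad U(y)=\frac1{1+e^{zy}}.
\]
Both $U$ and $U'$ are $O(\sigma^{-2}e^{-\sigma y})$ for $y\ge1$. The prime ideal theorem, with its classical relative error $O(e^{-c_1\sqrt y})$ at $e^y$, therefore gives
\[
\sum_{\log q>L}\log h_v=c\int_L^\infty U(y)\,\frac{dy}y+O(1).
\]
The function $U$ has the primitive $-z^{-1}\log(1+e^{-zy})\ll\log(1/\sigma)$. Integration by parts shows that the integral is $O(L^{-1}\log(1/\sigma))=o(1)$. Together with \eqref{pole}, this again gives $\sum_vf_v\to\infty$. The proof of Theorem \ref{thm1} is complete.

\subsection{Proof of Theorem \ref{thm3}}
We use the following theorem from \cite{OA}. For each fixed $\delta>0$, there are at least $x^{1-o(1)}$ primes $2x<p\le5x$ such that $p-1$ has no prime factor exceeding $x^\delta$. The deduction follows Erd\H os's argument \cite{Er} for Euler's function.

Let $0<\delta<1/2$, let $x>N$ be a large integer, and put $m=\lfloor x^\delta\rfloor$. There are at least $x^{(1-\delta-o(1))m}$ sets of $m$ such primes. The group $\SL_2(\F_p)$ has $(p-1)/2\ge x$ irreducible characters of degree $p-1$. Each set thus yields at least $x^m$ irreducible representations of $\Gamma$ of degree $n=\prod(p-1)\le(5x)^m$, and different sets yield different representations.

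Every such $n$ is composed of primes up to $m$. Hence at most $(1+m\log_25x)^m=x^{(\delta+o(1))m}$ values of $n$ occur. For one of them,
\[
r_n(\Gamma)\ge x^{(2-2\delta-o(1))m}=n^{2-2\delta-o(1)}.
\]
This proves the first assertion. An estimate $cx^2+O(x^{2-\delta})$ for the summatory function would give $r_n(\Gamma)\ll n+n^{2-\delta}$, so no such estimate holds.

Finally, suppose that $(s-2)\zeta_\Gamma(s)$ is holomorphic and $O((1+|s|)^A)$ in $\Re s\ge2-\delta$, with $A\ge0$. Let $\varphi\ge0$ be smooth and compactly supported with $\varphi(0)=1$, and put $\tilde\varphi(s)=\int\varphi(y)e^{sy}\,dy$. For $T\ge1$, Mellin inversion and a contour shift give
\[
r_n(\Gamma)\le\sum_lr_l(\Gamma)\,\varphi\Big(T\log\frac ln\Big)
=\frac1{2\pi iT}\int_{(3)}\zeta_\Gamma(s)\,n^s\,\tilde\varphi(s/T)\,ds\ll\frac{n^2}T+n^{2-\delta}T^A.
\]
The choice $T=n^{\delta/(A+1)}$ contradicts the first assertion.

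\end{document}
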